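# Approximating the Probability of Error of Optimal Decisions on Trellises in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal decisions on a trellis can be made in polynomial time. The probability that they are wrong, however, is a sum over exponentially many outputs, and it is often too small to simulate. Known general methods either only bound it or take time exponential in the number of states. We give a randomized algorithm that computes it to within a factor $1\pm\epsilon$, however small it is, in time polynomial in the size of the trellis and in $1/\epsilon$. The algorithm applies to the optimal test between two hidden Markov models, to BCJR and Viterbi decoding, and to successive-cancellation decoding of polar codes over finite-state channels. We also show that the error exponent for testing between two arbitrary hidden Markov models exists and can be approximated in randomized polynomial time. The method is an alphabet reduction for joint channels, guided by error probabilities of pairs of inputs.

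## I. Introduction

Hidden Markov models (HMMs) describe convolutional codes, intersymbol interference, and many other sources and channels with memory. Optimal decisions for them are efficient: the forward recursion evaluates likelihoods, the Viterbi algorithm [1] finds the most probable path, and the BCJR algorithm [2] finds the most probable symbols. We show that one can also compute efficiently how often these decisions are wrong.

Let $P$ and $Q$ be the distributions of the first $n$ outputs of two HMMs with $r$ states. With equal priors, the optimal test between them errs with probability $\Omega_n/2$, where
$$\Omega_n=\sum_{y_1^n}\min\{P(y_1^n),Q(y_1^n)\}. \tag{1}$$
We call $\Omega_n$ the *overlap*. It equals one minus the total variation distance, so its exact evaluation is #P-hard already for product distributions [3]. Plain simulation needs about $1/\Omega_n$ samples, which is typically exponential in $n$.

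The natural goal is thus a *fully polynomial randomized approximation scheme* (FPRAS). This is an algorithm that, with probability at least $1-\delta$, is correct to within a factor $1\pm\epsilon$, and runs in time polynomial in the input length, $1/\epsilon$, and $\log(1/\delta)$. We know of no earlier FPRAS for (1), or for the error probability of BCJR decoding. Three lines of work come closest.

The first sums or maximizes over pairs of paths. It gives the classical bounds of Viterbi [1] and Forney [4], and their refinement by Verdú [5]. Bounds from pairs of paths can be off by a factor exponential in $n$. For testing between HMMs, exponentially decaying upper bounds appear in [6], [7]. They determine neither $\Omega_n$ nor its exponent.

The second tracks the distribution of the decoder's vector of state metrics. This yields exact error probabilities for small convolutional codes [8], [9]. The vector has one entry per state, so even after quantization the cost is exponential in $r$.

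The third is approximate counting. Following [10], [11], Bhattacharyya, Cormode, Fu, and Meel [12] recently gave an FPRAS for the total variation distance between structured circuits on a common tree, a class that contains HMMs. Their error is $\epsilon(1-\Omega_n)$, which is uninformative about an exponentially small $\Omega_n$. Arenas, Croquevielle, Jayaram, and Riveros [13] gave an FPRAS for counting the words accepted by a nondeterministic automaton, and Meel and de Colnet [14] extended it to grammars and circuits. These algorithms handle events that a single path can certify, such as a Viterbi block error with small integer metrics. In (1), by contrast, two sums over exponentially many paths are compared.

We prove the following.

- The overlap has an FPRAS, with the number of states part of the input (Theorem 1).
- So do the error probabilities of BCJR, Viterbi, and successive-cancellation decoding (Theorems 8 and 9).
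- The exponent of $\Omega_n$ exists for every pair of HMMs, and can be computed to within $\pm\epsilon$ in randomized polynomial time (Theorem 10).

No assumption on the noise level, symmetry, or ergodicity is made.

Our method resembles the one by which Shuval and Tal [15], building on [16], lower-bound the error probability of polar codes over memoryless channels. They follow dependent channels through the recursion as one *joint* channel, pass to *pairs* of error events, and *decouple* the joint channel so that its alphabet can be reduced after each step. We keep the idea of reducing a joint channel's alphabet after each step but need a different reduction, because the cost of their tool, stochastic upgrading, grows exponentially with the number of inputs [17]. The steps are:

1. Regard all state-conditioned likelihoods, under both hypotheses, as one joint channel (Section III).
2. Use pairs of inputs to decouple any one block of outputs from the rest (Section IV).
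3. Reduce the alphabet by random pruning, keeping a symbol according to its share in the error probabilities of these pairs (Section V).
4. Obtain those error probabilities from the same procedure, one block at a time (Section VI).

## II. Overview of the Method

Split the output into a block $y$ and a remainder $z$. When we reduce the alphabet of $y$, we do not yet know $z$, and each $z$ poses a different test on $y$. All of these exponentially many tests must survive the reduction.

Each such test compares two mixtures of the block's $r$ inputs. Up to a factor $r$, its error splits into errors between two single inputs. A test between two inputs has one parameter, the prior ratio, which we may round to a power of two. So polynomially many tests represent all the others, up to a factor $2r$.

Paying this factor at each step of the recursion would ruin the estimate. We therefore use the pairs only to choose the probability of keeping a symbol, and reweight the kept symbols so that the estimate is unbiased. The factor then affects only the variance, where a polynomially larger alphabet absorbs it.

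Two further ingredients are borrowed. Sampling according to a sum of normalized functions goes back to Karp and Luby [18] and to sensitivity sampling [19]. Pruning bottom-up, and bounding the variance through the subtrees that two samples share, is the approach of [14]. A different bottom-up reduction, for linear tests, is used in [12].

### A. Notation

Logarithms are to base $2$. The indicator of a statement is $[\,\cdot\,]$. For a nonnegative function $f$ on a finite set, $\|f\|=\sum_y f(y)$. Inequalities between functions are pointwise. Input numbers are rationals written in binary, $L$ is the input length, and $0<\epsilon,\delta<1$.

## III. Joint Channels on a Tree

We first define a model that covers both trellises and the polar recursion, and state the main theorem for it.

Take a rooted tree with $n$ leaves in which every internal node has two children. Each leaf has an explicitly listed finite alphabet. Let $\mathcal Y_v$ be the product of the alphabets of the leaves in the subtree of $v$. If $u$ is below $v$ and $y\in\mathcal Y_v$, then $y_u$ is the part of $y$ in $\mathcal Y_u$. "Below" always means strictly below.

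**Definition 1 (Tree channel).** A *tree channel* of width $r$ has, at each node $v$, nonnegative functions $W_v(\cdot|s)$ on $\mathcal Y_v$, for $s=1,\dots,r$. At a leaf they are given by a table. At a node with children $v',v''$,
$$W_v(y',y''|s)=\sum_{s',s''}c_v(s,s',s'')\,W_{v'}(y'|s')\,W_{v''}(y''|s''), \tag{2}$$
where $c_v\ge0$ is given by a table. At the root we omit the subscript.

We do not require normalization, so priors can be absorbed into the tables. Nodes with fewer than $r$ functions are padded with zeros. Two tree channels on the same tree form one joint tree channel when their functions are listed side by side.

**Example 1 (Trellises).** A trellis is a layered graph with $n$ sections, in which each edge $e$ has weights $w(e,y)\ge0$. A path $x=(e_1,\dots,e_n)$ and an output $y_1^n$ have probability
$$P(x,y_1^n)=\prod_t w(e_t,y_t).$$
Use the tree that attaches leaves $1,2,\dots,n$ one at a time. Leaf $t$ carries the functions $w(e,\cdot)$ of section $t$. The node covering leaves $1,\dots,t$ carries the forward variables of layer $t$, and the root sums over the last layer. Then (2) is the forward recursion. Hence the two HMMs in (1) are two root functions of one tree channel of polynomial size.

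**Theorem 1.** *Given a tree channel and inputs $a,b$, let $f=\min\{W(\cdot|a),W(\cdot|b)\}$. Let $\psi$ be a rational-valued function, computable in polynomial time, with $0\le\psi\le f$. A randomized algorithm returns, with probability at least $1-\delta$, a number within $\epsilon\|f\|$ of $\|\psi\|$. It uses $\operatorname{poly}(L,1/\epsilon,\log(1/\delta))$ bit operations. In particular, taking $\psi=f$ gives an FPRAS for the overlap (1), with $n$ given in unary.*

The proof occupies Sections IV–VI. We call such an $f$ an *overlap function*. For decoders we use the following form.

**Corollary 2.** *Let $f_1,\dots,f_M$ be given overlap functions on one output alphabet, and let $\psi\ge0$ be computable in polynomial time. If $\psi\le\sum_i f_i\le C\psi$, with $M$ and $C$ polynomially bounded, then $\|\psi\|$ has an FPRAS.*

*Proof.* Put $\psi_i=\psi f_i/\sum_j f_j$, with $0/0=0$. Then $0\le\psi_i\le f_i$ and $\sum_i\psi_i=\psi$. Apply Theorem 1 to each $\psi_i$ with parameters $\epsilon/C$ and $\delta/M$, and add the results. ∎

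*Remark 1.* Let $W(y|a)$ be the number of accepting paths of an automaton on the word $y$, and let $W(y|b)=1$. Then $\|f\|$ is the number of accepted words of length $n$. Thus Theorem 1 contains the FPRAS of [13].

Each value of $W_v$ is a sum of at most $r^{2n}$ products of at most $2n$ input numbers. It has polynomial bit length, and (2) computes it in polynomial time. With $B=4nL$,
$$W_v(y|s)\in\{0\}\cup[2^{-B},2^{B}]. \tag{3}$$

## IV. Decoupling by Pairs of Inputs

Here we find a small family of tests on a block that represents every test the remaining outputs can pose. We then summarize the family by one function.

### A. Pair Functions

**Lemma 3.** *For nonnegative $a_1,\dots,a_r,b_1,\dots,b_r$,*
$$\min\Big\{\sum_i a_i,\sum_j b_j\Big\}\le\sum_{i,j}\min\{a_i,b_j\}\le r\min\Big\{\sum_i a_i,\sum_j b_j\Big\}.$$

*Proof.* For $c\ge0$, the map $x\mapsto\min\{x,c\}$ is subadditive on $[0,\infty)$. Using this in each argument gives the first inequality. The middle sum is at most $r\sum_i a_i$ and at most $r\sum_j b_j$, which gives the second. ∎

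**Example 2.** It matters that the lemma is applied to the states at one cut and not to whole paths. Let $P=Q$ be a source with $n$ hidden fair bits that do not affect its output. The overlap is $1$. The sum over all pairs of paths is $2^n$, whereas any single pair contributes $2^{-n}$.

**Definition 2 (Pair functions).** The family $\mathcal F_v$ consists of the $J=r^2(4B+1)$ functions
$$f^v_{i,j,t}=\min\{W_v(\cdot|i),\,2^tW_v(\cdot|j)\},\qquad 1\le i,j\le r,\quad t\in\mathbb Z,\ |t|\le2B.$$

The function $f$ of Theorem 1 is a pair function of the root.

**Lemma 4 (Decoupling).** *Let $f\in\mathcal F_v$, let $u$ be below $v$, and fix the outputs $z$ of the leaves of $v$ that lie outside the subtree of $u$. There is a nonnegative linear combination $g$ of members of $\mathcal F_u$ such that*
$$g\le f(\cdot,z)\le2r\,g.$$

*Proof.* Write $W_i=W_u(\cdot|i)$. Expand (2) along the path from $v$ to $u$. Once $z$ is fixed, each function of $v$ is a nonnegative combination of the $W_i$. Hence
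$$f(\cdot,z)=\min\Big\{\sum_i\alpha_iW_i,\ \sum_j\beta_jW_j\Big\},\qquad\alpha_i,\beta_j\ge0.$$
Put $S=\sum_{i,j}\min\{\alpha_iW_i,\beta_jW_j\}$. By Lemma 3, $S/r\le f(\cdot,z)\le S$.

Terms of $S$ with $\alpha_i\beta_j=0$ vanish. For any other term, let $\lambda=\beta_j/\alpha_i$. There are three cases.

- If $2^{-2B}\le\lambda\le2^{2B}$, take $t=\lfloor\log\lambda\rfloor$. The term lies between $\alpha_if^u_{i,j,t}$ and $2\alpha_if^u_{i,j,t}$.
- If $\lambda>2^{2B}$, then by (3) the term equals $\alpha_iW_i\,[W_j>0]=\alpha_if^u_{i,j,2B}$.
- If $\lambda<2^{-2B}$, then by (3) it equals $\beta_jW_j\,[W_i>0]=2^{2B}\beta_jf^u_{i,j,-2B}$.

So $S'\le S\le2S'$ for a nonnegative combination $S'$ of members of $\mathcal F_u$. Take $g=S'/r$. ∎

### B. Profiles

**Definition 3 (Profile).** Given numbers $Z_f\ge0$ for $f\in\mathcal F_u$, the *profile* of $u$ is
$$\sigma_u=\frac1J\sum_{f\in\mathcal F_u:\ Z_f>0}\frac{f}{Z_f}. \tag{4}$$
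It is *accurate* if $\|f\|\le Z_f\le2\|f\|$ for all $f\in\mathcal F_u$.

An accurate profile satisfies $\|\sigma_u\|\le1$. The next lemma says that, conditioned on an error and on all other outputs, the distribution of $y_u$ is at most a polynomial multiple of $\sigma_u$. Put $\Lambda=4rJ$.

**Lemma 5.** *Let $f,u,z$ be as in Lemma 4, and let $\sigma_u$ be accurate. For every $y\in\mathcal Y_u$,*
$$f(y,z)\le\Lambda\,\sigma_u(y)\sum_{\tilde y\in\mathcal Y_u}f(\tilde y,z). \tag{5}$$

*Proof.* By (4), each $h\in\mathcal F_u$ satisfies $h\le2J\|h\|\sigma_u$. This inequality is preserved under nonnegative combinations, so it holds for the function $g$ of Lemma 4. Therefore
$$f(\cdot,z)\le2rg\le4rJ\|g\|\sigma_u\le\Lambda\|f(\cdot,z)\|\sigma_u.\qquad∎$$

## V. Alphabet Reduction for Joint Channels

We now replace the alphabet of a target node $v$ by a short weighted list. In this section the profiles of all nodes below $v$ are fixed. A positive integer $m$ controls the list sizes.

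### A. The Pruning Procedure

For $u$ below $v$ and $y\in\mathcal Y_u$, let $\kappa_u(y)$ be the smallest number of the form $2^k$, $k\in\mathbb Z$, that is at least
$$m\sigma_u(y)+1/|\mathcal Y_u|.$$
Set $\kappa_v=\infty$. We build lists $\mathcal L_u\subseteq\mathcal Y_u$ from the leaves up to $v$, in two steps per node.

1. *Combine.* At a leaf, every symbol is a candidate, and $\bar p_u=1$. At an internal node, the candidates are $\mathcal L_{u'}\times\mathcal L_{u''}$, and $\bar p_u(y',y'')=p_{u'}(y')p_{u''}(y'')$.
2. *Prune.* Put $p_u=\min\{\bar p_u,\kappa_u\}$. Keep each candidate $y$ independently with probability $p_u(y)/\bar p_u(y)$.

The functions $p_u$ are defined on all of $\mathcal Y_u$ and do not depend on the coin tosses. By induction, $p_u(y)$ is a power of two in $[1/|\mathcal Y_u|,1]$. Lists of sibling nodes are independent, so another induction gives
$$\mathbb P\{y\in\mathcal L_u\}=p_u(y). \tag{6}$$
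For a function $\psi$ on $\mathcal Y_v$, our estimate of $\|\psi\|$ is
$$X(\psi)=\sum_{y\in\mathcal L_v}\frac{\psi(y)}{p_v(y)}.$$

**Theorem 6.** *Suppose that all profiles below $v$ are accurate and that $m\ge2n\Lambda$. Then $\mathbb E|\mathcal L_u|\le2(m+1)$ for every $u$ below $v$. If $f\in\mathcal F_v$ and $0\le\psi\le f$, then*
$$\mathbb EX(\psi)=\|\psi\|,\qquad\operatorname{Var}X(\psi)\le\frac{4n\Lambda}{m}\|f\|^2.$$

The proof needs the probability that two symbols survive together, which we bound next.

### B. Joint Survival of Two Symbols

An *antichain* is a set of nodes, possibly empty, none of which is below another. Define
$$\rho_u(y,\tilde y)=\frac{\mathbb P\{y\in\mathcal L_u,\ \tilde y\in\mathcal L_u\}}{p_u(y)p_u(\tilde y)}.$$

**Lemma 7.** *With $\mathcal A$ ranging over the antichains of nodes below $v$,*
$$\rho_v(y,\tilde y)\le\sum_{\mathcal A}\prod_{u\in\mathcal A}\frac{[y_u=\tilde y_u]}{\kappa_u(y_u)}.$$

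*Proof.* Abbreviate $\rho_u=\rho_u(y_u,\tilde y_u)$. Let $\bar\rho_u=\rho_{u'}\rho_{u''}$ at an internal node and $\bar\rho_u=1$ at a leaf.

If $y_u\ne\tilde y_u$, the two symbols are pruned at $u$ by independent coins, so $\rho_u=\bar\rho_u$. If $y_u=\tilde y_u$, then (6) gives $\bar\rho_u=1/\bar p_u(y_u)$ and
$$\rho_u=1/p_u(y_u)=\max\{\bar\rho_u,\,1/\kappa_u(y_u)\}.$$
In both cases,
$$\rho_u\le\bar\rho_u+\frac{[y_u=\tilde y_u]}{\kappa_u(y_u)}.$$
An antichain in the subtree of $u$ is either $\{u\}$ or a union of antichains in the subtrees of its children. The claim follows by induction, since $\kappa_v=\infty$. ∎

*Proof of Theorem 6.* By (6),
$$\mathbb E|\mathcal L_u|\le\|\kappa_u\|\le2(m\|\sigma_u\|+1)\le2(m+1),$$
and $\mathbb EX(\psi)=\|\psi\|$.

The variance equals $\sum_{y,\tilde y}\psi(y)\psi(\tilde y)(\rho_v(y,\tilde y)-1)$. In Lemma 7 the empty antichain contributes $1$, and all other terms are nonnegative. Using $\psi\le f$,
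$$\operatorname{Var}X(\psi)\le\sum_{\mathcal A\ne\emptyset}\sum_y\frac{f(y)}{\prod_{u\in\mathcal A}\kappa_u(y_u)}\sum_{\tilde y:\ \tilde y_u=y_u\ \forall u\in\mathcal A}f(\tilde y). \tag{7}$$

Consider the innermost sum. The nodes of $\mathcal A$ have disjoint sets of leaves. Pick $u\in\mathcal A$, and sum (5) over all $z$ that satisfy the constraints at the other nodes of $\mathcal A$. This removes the constraint at $u$, at the price of a factor $\Lambda\sigma_u(y_u)$. Removing the constraints one by one bounds the innermost sum by
$$\|f\|\prod_{u\in\mathcal A}\Lambda\sigma_u(y_u).$$

Now $\sigma_u/\kappa_u\le1/m$, and there are fewer than $2n$ nodes. Hence (7) is at most
$$\|f\|^2\sum_{\mathcal A\ne\emptyset}\Big(\frac\Lambda m\Big)^{|\mathcal A|}\le\|f\|^2\Big(\Big(1+\frac\Lambda m\Big)^{2n}-1\Big)\le\frac{4n\Lambda}{m}\|f\|^2.$$
The last step uses $e^x-1\le2x$ for $0\le x\le1$. ∎

## VI. Approximation Procedure

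Theorem 6 estimates the pair functions of a node from the profiles below it. These estimates are what the node's own profile requires, so the procedure can work its way up the tree.

The subroutine $\textsf{Estimate}(v,\psi,\gamma)$ sets $m=\lceil32n\Lambda/\gamma^2\rceil$. It performs an odd number, $\Theta(\log(nJ/\delta))$, of independent runs of the pruning procedure and returns the median of $X(\psi)$. A run is aborted, with value $0$, if a list below $v$ has more than $32n(m+1)$ symbols.

> **Algorithm 1.** *Input:* a tree channel, $\psi$, $\epsilon$, $\delta$.
>
> 1. For each node $u$ other than the root, children before parents:
>    - for each $f\in\mathcal F_u$, set $Z_f\leftarrow\frac32\,\textsf{Estimate}(u,f,\frac13)$;
>    - define $\sigma_u$ by (4).
> 2. Return $\textsf{Estimate}(\text{root},\psi,\epsilon)$.

*Proof of Theorem 1.* Every run uses fresh coins. Consider a call $\textsf{Estimate}(v,\psi,\gamma)$ with $0\le\psi\le f\in\mathcal F_v$. Condition on the earlier calls, and suppose that they produced accurate profiles below $v$.

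By Theorem 6 and Chebyshev's inequality, a run without the abort rule errs by more than $\gamma\|f\|$ with probability at most $1/8$. If $\|f\|=0$, it is exact. By Markov's inequality, the probability of aborting is at most
$$2n\cdot\frac{2(m+1)}{32n(m+1)}=\frac18.$$
So each run succeeds with probability at least $3/4$. By Hoeffding's inequality, the number of runs can be chosen so that the median fails with probability at most $\delta/(2nJ)$.

A successful call with $\gamma=1/3$ gives $\|f\|\le Z_f\le2\|f\|$. Thus all profiles are accurate until the first failed call. There are at most $2nJ$ calls, so the output is as claimed with probability at least $1-\delta$.

It remains to bound the running time. The abort rule leaves polynomially many candidates at every node, and $\sigma_u$, $\kappa_u$, and $p_u$ are evaluated only on candidates. Each weight $1/p_u(y)$ is a power of two in $[1,|\mathcal Y_u|]$, whatever the earlier profiles were. The bit lengths of the numbers $Z_f$ therefore obey one polynomial bound at all levels. Every pruning probability is a power of two, and is realized exactly with polynomially many fair bits. ∎

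## VII. Probability of Error of Decoders

A decoder chooses among many messages, so its error probability is not itself an overlap. We show that it is within a polynomial factor of a sum of overlaps, which suffices.

### A. BCJR and Viterbi Decoding

Consider the trellis of Example 1 with labeled edges. Let $U_t$ be the label of the edge $e_t$ on the random path. The BCJR decoder outputs a most probable value of $U_t$ given the output $y$. The Viterbi decoder outputs a most probable path $\hat x(y)$. Ties are broken by any fixed deterministic polynomial-time rule.

**Theorem 8.** *With the trellis as input, each of the following has an FPRAS:*

1. *the probability that the BCJR decoder errs on $U_t$, for any given $t$;*
2. *the probability that the Viterbi decoder outputs a wrong path;*
3. *the expected fraction of wrong labels on the Viterbi path, provided that distinct paths have distinct label sequences.*

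*Proof.* Let $q_1,\dots,q_M\ge0$ have sum $q$. Then
$$q-\max_aq_a\le\sum_a\min\{q_a,q-q_a\}\le2\big(q-\max_aq_a\big). \tag{8}$$
Indeed, fix a maximizing index. Every other index $a$ contributes exactly $q_a$, and the maximizing index contributes at most $q-\max_aq_a$.

For a set $S$ of edges in section $t$, the function $y\mapsto P(e_t\in S,y)$ is obtained by deleting the other edges of that section. Hence $\min\{P(e_t\in S,y),P(e_t\notin S,y)\}$ is an overlap function.

For item 1, the required probability is $\|\psi\|$ with $\psi(y)=P(y)-\max_aP(U_t=a,y)$. Apply (8) with $q_a=P(U_t=a,y)$, and then Corollary 2 with $C=2$.

For item 2, let
$$\psi(y)=P(y)-P(\hat x(y),y),\qquad\chi_t(y)=P(y)-\max_eP(e_t=e,y).$$
Taking $e$ to be the $t$th edge of $\hat x(y)$ shows that $\chi_t\le\psi$. Conversely, consider the rule that guesses each edge separately and optimally. Given $y$, it is no more likely than the Viterbi decoder to get the whole path right. The union bound then gives $\psi\le\sum_t\chi_t$. By (8), the function
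$$F(y)=\sum_t\sum_e\min\{P(e_t=e,y),P(e_t\ne e,y)\}$$
satisfies $\psi\le F\le2n\psi$, and Corollary 2 applies.

For item 3, let $\hat u_t(y)$ be the labels of $\hat x(y)$, and put
$$\psi'(y)=\frac1n\sum_tP(U_t\ne\hat u_t(y),y).$$
A wrong path has between $1$ and $n$ wrong labels, so $\psi/n\le\psi'\le\psi$. Thus $\psi'\le F\le2n^2\psi'$, and Corollary 2 applies again.

All these functions are computable in polynomial time by the forward–backward and Viterbi recursions. ∎

Items 1 and 2 extend to Gaussian noise, and hence to the intersymbol interference channel of [4]. See Appendix A.

### B. Polar Codes over Finite-State Channels

Let $V(y,s'|x,s)$ be a binary-input channel with finite output alphabet, state set $\mathcal S$, and a given initial state distribution. We use a polar code [20] of length $N$ with information set $\mathcal I$. All $N$ bits $U_1^N$ are uniform and independent, and the frozen ones are known to the receiver. The successive-cancellation decoder uses the true likelihoods of the synthetic channels, as in [21], and decides $0$ on a tie.

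**Theorem 9.** *The block error probability of this decoder has an FPRAS whose running time is polynomial in $N$ and in the description length of the channel.*

*Proof.* Let $o=(y_1^N,u_1^{a-1})$ be the output of synthetic channel $a$. Let $G_a(o|u,s,s')$ be the probability of $o$, of $U_a=u$, and of final state $s'$, given initial state $s$. For $N=1$ it equals $V(y,s'|u,s)/2$.

When the length is doubled, the two halves of the codeword are the polar transforms of the independent uniform vectors $(U_{2i-1}\oplus U_{2i})_i$ and $(U_{2i})_i$. Let $o',o''$ be the outputs of synthetic channel $a$ for the two halves. After this one-to-one relabeling of outputs, the functions $\tilde G$ at length $2N$ are
$$\tilde G_{2a-1}(o',o''|u,s,s')=\sum_{w,\tilde s}G_a(o'|u\oplus w,s,\tilde s)\,G_a(o''|w,\tilde s,s'),$$
$$\tilde G_{2a}(o',o'',w|u,s,s')=\sum_{\tilde s}G_a(o'|w\oplus u,s,\tilde s)\,G_a(o''|u,\tilde s,s').$$
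The first equation has the form (2). The second takes two nodes. One has inputs $(w,u,s,s')$, and the other joins it to a new binary leaf that carries the indicators of $w$. The initial and final states are summed out at the root. Thus
$$f_a(o)=\min_u\mathbb P\{o,\,U_a=u\}$$
is an overlap function of a tree channel with fewer than $2N$ leaves and width $4|\mathcal S|^2$.

Let $\mathcal E_a$ be the event that bit $a$ is decided wrongly when the true earlier bits are supplied. Then $\mathbb P\{\mathcal E_a\}=\|f_a\|$. Up to its first mistake the decoder uses the true earlier bits, so the block error probability is $P_e=\mathbb P\{\bigcup_{a\in\mathcal I}\mathcal E_a\}$.

The output $o$ determines, in polynomial time, whether some $\mathcal E_b$ with $b\in\mathcal I$ and $b<a$ occurs. Put $\psi_a(o)=0$ if one does, and $\psi_a(o)=f_a(o)$ otherwise. Then $P_e=\sum_{a\in\mathcal I}\|\psi_a\|$, and $\|f_a\|\le P_e$ for $a\in\mathcal I$. Apply Theorem 1 to each $\psi_a$ with parameters $\epsilon/N$ and $\delta/N$. ∎

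## VIII. The Error Exponent

For memoryless sources, the exponent of $\Omega_n$ is the Chernoff information. We now compute it for HMMs, by showing that a polynomial length $n$ already determines it to within $\epsilon$.

A time-invariant HMM is specified by an initial distribution and by the probabilities $P_{ii'}(y)$ of emitting $y$ and moving from state $i$ to state $i'$. For a word $w$, define $P_{ii'}(w)$ by the matrix product. The two models may be reducible or periodic.

**Theorem 10.** *For any two time-invariant HMMs, the limit*
$$E=\lim_{n\to\infty}-\frac1n\log\Omega_n\in[0,\infty]$$
*exists. Whether $E=\infty$ can be decided in polynomial time. If $E<\infty$, it can be computed to within $\pm\epsilon$, with probability at least $1-\delta$, in time $\operatorname{poly}(L,1/\epsilon,\log(1/\delta))$.*

The proof rests on two lemmas. Let $R=r^2$, and let $\theta\ge1$ be an integer, at most $L$, such that every nonzero parameter is at least $2^{-\theta}$. Call a pair of states $(i,j)$ *initial* if both have positive initial probability in their respective models.

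Join $(i,j)$ to $(i',j')$ when $P_{ii'}(y)Q_{jj'}(y)>0$ for some $y$. Then $\Omega_n>0$ exactly when a walk of length $n$ leaves an initial pair. A walk of length $R$ contains a cycle. So either $\Omega_n=0$ for all $n\ge R$, in which case $E=\infty$, or $\Omega_n\ge2^{-(n+1)\theta}$ for all $n$. A graph search distinguishes these cases, and we assume the second.

Fix a block length $\ell$. For pairs $(i,j)$, $(i',j')$ and an integer $t$, define the *class*
$$\Big\{w\in\mathcal Y^\ell:\ P_{ii'}(w)Q_{jj'}(w)>0,\ \Big\lfloor\log\frac{P_{ii'}(w)}{Q_{jj'}(w)}\Big\rfloor=t\Big\}.$$
Make each nonempty class an edge from $(i,j)$ to $(i',j')$. Its *weight* is the vector
$$\Big(\log\sum_wP_{ii'}(w),\ \log\sum_wQ_{jj'}(w)\Big)\in[-\ell\theta,0]^2,$$
with sums over the class. At most $D=R(2\ell\theta+1)$ edges leave each vertex.

The *value* of a walk is the smaller coordinate of its total weight. Let $V_k$ be the largest value of a walk of length $k$ from an initial pair.

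**Lemma 11.** $V_k-k-\theta\le\log\Omega_{k\ell}\le V_k+(k+1)\log D$.

*Proof.* Fix a walk with value $\nu$. On the product of its $k$ classes, let $\hat P$ and $\hat Q$ be the products of the block probabilities along the walk. Then $\min\{\|\hat P\|,\|\hat Q\|\}=2^\nu$. Also $2^\tau\le\hat P/\hat Q<2^{\tau+k}$, where $\tau$ is the sum of the class indices $t$.

If $\tau\ge0$, then $\min\{\hat P,\hat Q\}=\hat Q$. Otherwise, $\min\{\hat P,\hat Q\}\ge2^{-k}\hat P$. Therefore
$$2^{\nu-k}\le\|\min\{\hat P,\hat Q\}\|\le2^\nu.$$

For the lower bound, take the best walk and use $P\ge2^{-\theta}\hat P$ and $Q\ge2^{-\theta}\hat Q$. For the upper bound, expand $P$ and $Q$ over their states at the block boundaries, and apply the first inequality of Lemma 3. Grouping the words by class leaves at most $RD^k\le D^{k+1}$ walks, each contributing at most $2^{V_k}$. ∎

**Lemma 12.** *If $k'\ge k>R^2$, then $|V_{k'}/k'-V_k/k|\le5R^2\ell\theta/k$.*

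*Proof.* Let $k_1,k_2>R^2$, and take a best walk of length $k_1$. Cut it at the first visit to each vertex, into at most $R$ segments. Delete simple cycles from each segment until it is a simple path. What remains is a walk of length $k_0\le R^2$, with the same start and the same set of visited vertices. Call it the skeleton.

Let $\mu\in[-\ell\theta,0]^2$ be the mean weight per edge of the deleted cycles. All weights are nonpositive, so both coordinates of $(k_1-k_0)\mu$ are at least $V_{k_1}$. Hence both coordinates of $k_1\mu$ are at least $V_{k_1}-R^2\ell\theta$.

By Carathéodory's theorem, $\mu$ is a convex combination, with coefficients $\lambda_h$, of the mean weights of at most three deleted cycles $c_h$. Each has length $|c_h|\le R$ and meets the skeleton. Insert $\lceil\lambda_hk_2/|c_h|\rceil$ copies of each $c_h$ into the skeleton.

The new walk has length at least $k_2$. In each coordinate, its weight is at least $k_2\mu-(R^2+3R)\ell\theta$. Truncating it to length $k_2$ cannot decrease the weight. Thus
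$$\frac{V_{k_2}}{k_2}\ge\frac{V_{k_1}}{k_1}-\frac{R^2\ell\theta}{k_1}-\frac{4R^2\ell\theta}{k_2}.$$
Apply this with $(k_1,k_2)=(k,k')$ and with $(k',k)$. ∎

*Proof of Theorem 10.* Let $E_n=-\frac1n\log\Omega_n$ and $\Gamma=1+\theta+2\log D$. Lemma 11 gives $|E_{k\ell}+V_k/(k\ell)|\le\Gamma/\ell$. Together with Lemma 12, for $k'\ge k>R^2$,
$$|E_{k'\ell}-E_{k\ell}|\le\frac{2\Gamma}{\ell}+\frac{5R^2\theta}{k}. \tag{9}$$

A sum of minima is at most the minimum of the sums, so $\Omega_n$ is nonincreasing. The upper and lower limits of $E_n$ may therefore be taken along multiples of $\ell$. Both are within the right-hand side of (9) of $E_{k\ell}$. Since $\Gamma$ grows only logarithmically in $\ell$, that side can be made arbitrarily small. Hence $E$ exists.

The right-hand side of (9) is at most $\epsilon/2$ for some $k,\ell$ polynomial in $L$ and $1/\epsilon$. By Theorem 1 we can compute $\Omega_{k\ell}$ to within a factor $2$. This changes $E_{k\ell}$ by at most $1/(k\ell)\le\epsilon/4$. Evaluating the logarithm to precision $\epsilon/4$ completes the algorithm. ∎

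## IX. Discussion and Outlook

In [15], pairs of error events supply a bound. Here they supply a sampling rule, and the slack in the bound costs running time but no accuracy. This is why a comparison that loses a factor $2r$ at every cut still yields an arbitrarily precise answer.

Two natural strengthenings are impossible unless $\mathrm{NP}=\mathrm{RP}$. One cannot approximate the two conditional error probabilities of the optimal test separately. Nor can one allow the two models to read the outputs in different orders. Both facts are proved in Appendix B.

The following questions remain.

- Our polynomials are large, since $m=O(nr^3B/\epsilon^2)$, and we have not implemented the procedure. How few pair functions suffice for codes of practical size?
- Can the randomness be removed? By Remark 1, this would give a deterministic approximation scheme for counting the words of an automaton, and hence the solutions of a DNF formula.
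- Can the exponent $E$ be computed in time polynomial in $\log(1/\epsilon)$ under suitable mixing assumptions?

## Appendix A: Gaussian Noise

Let $w(e,y)=\pi(e)\varphi(y-\mu_e)$ for $y\in\mathbb R$, where $\varphi$ is the standard normal density and $\Phi$ its distribution function. The numbers $\pi(e)$ and $\mu_e$ are rational, and $|\mu_e|\le A$ for an integer $A\ge1$.

**Proposition 13.** *Items 1 and 2 of Theorem 8 hold for this model, with running time also polynomial in $A$.*

*Proof.* The error probability is $\int\psi$, with $\psi$ as in the proof of Theorem 8. It is zero unless there are two paths of positive probability that the decoder must tell apart, a condition that is easily checked. If $x,x'$ are such paths, then $\psi(y)\ge\min\{P(x,y),P(x',y)\}$. Their mean vectors are at distance at most $2A\sqrt n$, so
$$\int\psi\ge2^{-nL}\,\Phi(-A\sqrt n).$$

Outputs with some $|y_t|>T$ contribute at most $2n\Phi(A-T)$. For some $T$ polynomial in $L$, $A$, and $\log(1/\epsilon)$, discarding them changes $\int\psi$ by a relative amount at most $\epsilon$.

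On $[-T,T]$, the derivative of $\ln\varphi(y-\mu_e)$ has magnitude at most $T+A$. So, on a common grid of polynomial size, each nonzero edge weight is within a factor $e^{\pm\epsilon/n}$ of an efficiently computable rational step function.

The function $\psi$ is a minimum of nonnegative linear forms in the path probabilities. Passing to the step functions therefore changes it by a factor within $e^{\pm\epsilon}$. Integrating over grid cells gives a trellis with a finite alphabet. The proof of Theorem 8 did not use normalization, so it applies to this trellis. Finally, rescale $\epsilon$ by a constant. ∎

## Appendix B: Two Limitations

The following reductions are variants of those in [22] and [23], respectively.

**Proposition 14.** *Unless $\mathrm{NP}=\mathrm{RP}$, there is no FPRAS for*

1. *the conditional error probability $\sum_yP(y)[Q(y)>P(y)]$, even for mixtures of product distributions;*
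2. *the overlap of two trellis distributions whose sections are ordered differently.*

*Proof.* Take a 3-CNF formula with $n$ variables and $M\ge3$ clauses, each on three distinct variables. In both cases we construct an instance whose value is positive exactly when the formula is satisfiable. An FPRAS would then give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.

For item 1, let $U$ be uniform on $\{0,1\}^n$. Let $H$ choose a random clause and then a uniform assignment that violates it. Put $P=(U+H)/2$. Let $Q=(\frac12+\frac1M)U$ on $\{0,1\}^n$, with its remaining mass on one word written in a new symbol. On an assignment that violates a clause, $P\ge(\frac12+\frac4M)U>Q$. On a satisfying assignment, $0<P=U/2<Q$.

For item 2, use one output bit for each occurrence of a variable. Let $P$ be uniform on the strings that satisfy each clause separately. It has a small trellis when the bits are grouped by clause. Let $Q$ be uniform on the strings in which all occurrences of each variable agree. It has a small trellis when the bits are grouped by variable. The two supports meet exactly when the formula is satisfiable. ∎
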